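\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\numberwithin{table}{section}

\newcommand{\mP}{\mathbb{P}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Mon}{Mon}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\fpr}{fpr}
\DeclareMathOperator{\odd}{odd}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}

\title[Monodromy groups of product type: a short proof]{A short proof of the classification of low genus coverings of product type}
\author{Claude}
\date{Autonomous unpublished manuscript}

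\begin{abstract}
Neftin and Zieve proved that an indecomposable covering of curves with monodromy group $G\le S_\ell\wr S_t$ of product type, $t\ge2$, either has genus of order at least $\ell^{t-1}$ or has one of an explicit list of ramification types. We give a short proof of their theorem, including the list, from classical results only.
\end{abstract}

\maketitle

\section{Introduction}

\subsubsection*{Background}
A covering of curves $f:X\to X_0$ is indecomposable exactly when its monodromy group $G=\Mon(f)$ is primitive. Few primitive groups occur when the genus $g_X$ is small compared with $\deg f$. Guralnick and Thompson \cite{GT} began their systematic study along the classes of the Aschbacher--O'Nan--Scott theorem, and Guralnick proposed a complete list \cite[Conjecture 1.0.1]{GS}. Building on the work of many authors, Neftin and Zieve proved this conjecture in \cite{NZ1,NZ2}.

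The first of their two papers concerns the following class. A primitive group $G$ on $\Delta^t$ is of {\it product type} if its unique minimal normal subgroup is $L^t$, acting coordinatewise, where $L\le S_\Delta$ is a transitive, nonregular, nonabelian simple group. We put $\ell:=\abs\Delta$. For $t>8$, Guralnick and Neubauer \cite[Corollary 8.7]{GN} had shown that $g_X$ is at least a constant multiple of $\ell^{t-1}$. Neftin and Zieve treated every $t\ge2$, and determined the exceptions, which occur for $t=2$.

\subsubsection*{Main result}
We give a new proof of \cite[Theorem 1.2]{NZ1}, which we state with an explicit leading constant.

\begin{thm}[Neftin--Zieve]\label{thm:main}
Let $t\ge2$ and $c:=1/(20\cdot t!)$. There is a constant $d>0$, depending only on $t$, such that every indecomposable covering $f:X\to X_0$ whose monodromy group $G$ is of product type on $\Delta^t$ satisfies at least one of the following:
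\begin{enumerate}
\item $g_X>c\ell^{t-1}-d\ell^{t-2}$;
\item $t=2$, $\ell\ge9$, $g_{X_0}=0$, and the ramification type of $f$ appears in Table~\ref{table:types}.
\end{enumerate}
Whenever \emph{(2)} holds, $A_\ell^2\lneq G\le S_\ell\wr S_2$ and $g_X\le1$.
\end{thm}

Table~\ref{table:types} is a condensed form of \cite[Table 3.1]{NZ1} and contains the same types. That each of them is realized is a separate result \cite[Proposition 10.1]{NZ1}, which we neither use nor reprove.

Beyond the basic theory of curves and their coverings, the proof uses only the classification of orbifolds with Euler characteristic near zero and a theorem of Jordan. Both are stated in Section~\ref{sec:prelim}. No result of \cite{NZ1} or \cite{NZ2} is assumed.

\subsubsection*{About the proof of Theorem \ref{thm:main}}
As in \cite{GT,GN,NZ1}, we pull $f$ back along the Galois covering $Y\to X_0$ defined by the action of $G$ on the $t$ coordinates. The resulting curve $Z$ is the fiber product of $t$ coverings $h_i:Y_i\to Y$ of degree $\ell$. From \cite{NZ1} we also take the plan of showing that the $h_i$ are ramified almost like Galois coverings, an idea credited there to Do and Zieve, as well as the division of $t=2$ into cases. The simplification comes from three changes.

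The first concerns the comparison of $g_Z$ with $g_X$ for $t\ge3$. The difficulty lies in the elements which transpose two coordinates. In \cite[Sections 5, 6 and 9]{NZ1} it is overcome by classifying the possible coverings $Y\to X_0$, rewriting the product-one relation to construct an auxiliary covering, and examining the resulting cases. We observe instead that the fixed point ratio of such an element on $\Delta^t$ is at most $t/\ell$ times its fixed point ratio on $\Delta\times\{1,\dots,t\}$. The curve attached to the latter action has nonnegative genus, and this alone gives the required bound (Proposition~\ref{prop:genus}).

The second concerns almost Galois ramification. The lengths of the cycles through the coordinates of a random point of $\Delta^t$ are independent, while the Riemann--Hurwitz formula says that their reciprocals are nearly equal. So the reciprocals are nearly constant (Proposition~\ref{prop:almost}). This replaces the inductive estimates of \cite[Section 4]{NZ1}. The case $t\ge3$ then follows at once, in Section~\ref{sec:t3}.

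The third concerns $t=2$, where \cite{NZ1} imports four of the cases from the proof of \cite[Proposition 10.1]{NZ2}. We express $g_X$ exactly in terms of one number, the {\it defect} of $h_1$. It is minus the Euler characteristic of a pulled back orbifold, of the kind used by Pakovich \cite{Pak1,Pak2}. A small genus forces the defect to be at most $2$, which leaves so little room that the table can be read off by hand. This is done in Section~\ref{sec:t2}.

\section{Preliminaries and notation}\label{sec:prelim}

\subsection{Coverings}
Curves are smooth, projective and connected, over an algebraically closed field of characteristic $0$. By the Lefschetz principle we take this field to be $\mathbb C$. For a covering $h$ and a point $P$ of its target, $E_h(P)$ is the partition of $\deg h$ formed by the ramification indices over $P$. It is the cycle type of a {\it branch cycle} over $P$, that is, of a generator of an inertia group. Sums over a partition count entries with multiplicity, and $(r,q)$ is the greatest common divisor of $r$ and $q$.

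\subsection{Orbifolds}\label{sec:orb}
An {\it orbifold structure} on a curve $Y$ assigns to each point $P$ a {\it weight} $m_P\in\{1,2,\dots,\infty\}$, equal to $1$ for almost all $P$. Points of infinite weight are {\it cusps}, and we set $1/\infty=0$. The {\it signature} is the list of weights greater than $1$, and
\[
\chi:=2-2g_Y-\sum_P(1-1/m_P).
\]
The {\it orbifold group} is obtained from $\pi_1(Y\setminus\{P:m_P>1\})$ by killing the $m_P$-th power of a loop around $P$ whenever $m_P<\infty$. The structure is {\it Euclidean} if $\chi=0$. The following facts are classical; see \cite[Chapter 13]{Thu} and \cite[Appendix E]{Mil}.
\begin{enumerate}
\item[(E1)] A Euclidean structure has either $g_Y=1$ and empty signature, or $g_Y=0$ and signature $(\infty,\infty)$, $(2,2,\infty)$, $(2,2,2,2)$, $(3,3,3)$, $(2,4,4)$ or $(2,3,6)$. Its orbifold group is a group of affine maps of $\mathbb C$, and so is solvable.
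\item[(E2)] If there are no cusps and $0<\abs\chi<1/42$, then $g_Y=0$ and the signature is either $(m,m')$, with $\chi=1/m+1/m'$, or $(2,2,m)$, with $\chi=1/m$.
\end{enumerate}

\subsection{Groups of product type}\label{sec:groups}
Let $G$ be of product type on $\Omega:=\Delta^I$, where $I:=\{1,\dots,t\}$. Then $\ell\ge5$, and $G$ permutes the factors $L_1,\dots,L_t$ of $L^t$ transitively. The orbits of $\prod_{j\ne i}L_j$ are the fibers of the $i$-th projection $\Omega\to\Delta$. Hence $G$ permutes these $t\ell$ fibers, which gives a transitive action on
\[
\Lambda:=\Delta\times I
\]
and identifies $G$ with a subgroup of $S_\ell\wr S_t$. Put $K:=G\cap S_\ell^t$, and let $M\le S_\ell$ be the projection of $K$ to the first coordinate. Then $K$ is transitive on $\Omega$, and $L\lhd M$.

If $t=2$, then $M$ is primitive. Indeed, let $\mathcal B$ be a nontrivial $K$-invariant partition of $\Delta\times\{1\}$ and let $y\in G\setminus K$. Then $G$ preserves the partition $\mathcal B\cup\mathcal B^y$ of $\Lambda$, so the products of a part of $\mathcal B$ with a part of $\mathcal B^y$ would be nontrivial blocks in $\Omega$.

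Jordan's theorem \cite[Theorem 3.3A and Example 3.3.1]{DM} states that a primitive subgroup of $S_\ell$, $\ell\ge9$, contains $A_\ell$ if it has a nontrivial element moving at most four points.

\subsection{Setup}\label{sec:setup}
Throughout, $f:X\to X_0$ has monodromy group $G$ as above and Galois closure $\tilde X$. Put $Y:=\tilde X/K$. For nonempty $J\subseteq I$, let $Y_J\to Y$ be the covering attached to the transitive $K$-set $\Delta^J$. Write $Y_i:=Y_{\{i\}}$ and $Z:=Y_I$:
\[
\xymatrix@R=1.3pc{Z\ar[r]\ar[d]&X\ar[dd]^{f}\\ Y_i\ar[d]_{h_i}&\\ Y\ar[r]&X_0.}
\]
Both horizontal maps have degree $[G:K]\le t!$, and $\Mon(h_1)=M$. We abbreviate $E_P:=E_{h_1}(P)$ for $P\in Y$. Unless stated otherwise, implied constants and the meaning of ``large $\ell$'' depend only on $t$.

\section{The ramification types in Theorem \ref{thm:main}}\label{sec:types}

Let $t=2$, and let $s$ generate $S_2$. As in \cite{NZ1}, we record the ramification type of $f$ by the classes in $S_\ell\wr S_2$ of its nontrivial branch cycles. For partitions $A,B$ of $\ell$, let $(A,B)=(B,A)$ be the class of the elements $(a_1,a_2)$ with cycle types $A,B$. Let $As$ be the class of the elements $(a_1,a_2)s$ for which $a_1a_2$ has cycle type $A$. We write $m^*$ for as many entries $m$ as are needed to reach the sum $\ell$. We abbreviate $[1^*]s$ to $s$, and put $T_j:=[1^j,2^*]$.

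Let $P\mapsto\bar P$ be the involution of the double covering $Y\to X_0$, and let $R$ be its set of fixed points. Conjugation by an element of $G\setminus K$ exchanges the coordinates, so $E_{h_2}(P)=E_{\bar P}$. Since the square of $(a_1,a_2)s$ is $(a_1a_2,a_2a_1)$, the branch cycle of $f$ over the image of $P$ has class
\begin{equation}\label{eq:dictionary}
(E_P,E_{\bar P})\quad\text{if }P\notin R,\qquad\qquad E_Ps\quad\text{if }P\in R.
\end{equation}

Each row of Table~\ref{table:types} gives a list of classes, its {\it skeleton}. The types in that row are all those obtained from the skeleton by one application of the indicated operation, if any.
\begin{enumerate}
\item[(O1)] Adjoin the class $([2,1^*],[1^*])$; or replace one class $s$ by $[2,1^*]s$; or, in one occurrence of a partition $T_j$, replace entries $1,2$ by $3$ or entries $2,2$ by $4$.
\item[(O2)] Apply (O1) twice; or adjoin $([3,1^*],[1^*])$; or adjoin $([2^2,1^*],[1^*])$.
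\end{enumerate}
Expanding the rows gives the $58$ entries of \cite[Table 3.1]{NZ1}. Their labels appear in the first column, without the suffixes a, b, c.

\begin{table}[ht]
\caption{The exceptional ramification types. Here $0<a<\ell/2$ and $(a,\ell)=1$.}\label{table:types}
\[
\begin{array}{|l|l|c|c|}
\hline
\text{Labels}&\text{Skeleton}&\text{Operation}&g_X\\
\hline
\text{I1.1}&[\ell]s,\ [a,\ell-a]s&\text{O1}&0\\
\hline
\text{I1A.1--3}&([\ell],[\ell]),\ s,\ s&\text{O2}&1\\
\text{I1A.4--6}&([a,\ell-a],[a,\ell-a]),\ s,\ s&\text{O2}&0\\
\text{I1A.7}&([\ell],[a,\ell-a]),\ s,\ s&\text{O1}&0\\
\hline
\text{I2.1, 3, 5, 6, 8}&[\ell]s,\ s,\ (T_3,T_1)&\text{O1}&0\\
\text{I2.2, 4, 7}&[\ell]s,\ s,\ (T_2,T_2)&\text{O1}&0\\
\text{I2.9, 11, 13, 15}&[a,\ell-a]s,\ s,\ (T_2,T_0)&\text{O1}&0\\
\text{I2.10, 12, 14}&[a,\ell-a]s,\ s,\ (T_1,T_1)&\text{O1}&0\\
\hline
\text{F1A.1, 4, 7, 9}&(T_2,T_0),\ (T_2,T_2),\ s,\ s&\text{O1}&0\\
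\text{F1A.2, 3, 5, 6, 8}&(T_3,T_1),\ (T_1,T_1),\ s,\ s&\text{O1}&0\\
\hline
\text{F2.1}&([1,2,3^*],[3^*]),\ [1,2,3^*]s,\ s&&0\\
\text{F2.2}&([2,3^*],[1^2,3^*]),\ [2,3^*]s,\ s&&0\\
\text{F2.3}&([1,3^*],[2^2,3^*]),\ [1,3^*]s,\ s&&0\\
\hline
\text{F3.1}&([1,3,4^*],[4^*]),\ T_2s,\ s&&0\\
\text{F3.2}&([2,3,4^*],[1,4^*]),\ T_1s,\ s&&0\\
\text{F3.3}&([3,4^*],[1,2,4^*]),\ T_1s,\ s&&0\\
\hline
\text{F4.1--5}&s,\ s,\ s,\ s&\text{O2}&1\\
\hline
\end{array}
\]
\end{table}

\section{Almost Galois ramification}\label{sec:almost}

Let $P\in Y$, and let $(a_1,\dots,a_t)\in K$ be a branch cycle of $\tilde X\to Y$ over $P$. Choose $\omega\in\Omega$ uniformly at random, and let $r_i$ be the length of the cycle of $a_i$ through $\omega_i$. The variables $r_1,\dots,r_t$ are independent. Write $\Ex_P$ for expectation, so that
\[
\ell\cdot\Ex_P\,\phi(r_i)=\sum_{r\in E_{h_i}(P)}r\,\phi(r)
\]
for every function $\phi$. The cycle through the image of $\omega$ in $\Delta^J$ has length $r_J:=\lcm_{i\in J}r_i$, so there are $\ell^{\abs J}\,\Ex_P(1/r_J)$ cycles on $\Delta^J$. The Riemann--Hurwitz formulas for $Z\to Y$ and $Y_J\to Y$ therefore give
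\begin{equation}\label{eq:RH}
\frac{2g_Z-2}{\ell^t}-\frac{2g_{Y_J}-2}{\ell^{\abs J}}=\sum_{P\in Y}\Ex_P\Bigl(\frac1{r_J}-\frac1{r_I}\Bigr).
\end{equation}
Note that $1/r_J-1/r_I\ge0$.

\begin{prop}\label{prop:almost}
Suppose that $g_Z\le3\cdot t!\,\ell^{t-1}$ and that $\ell$ is large. Then $Y$ has a Euclidean orbifold structure such that
\begin{equation}\label{eq:almost}
\sum_{P\in Y}\ \sum_{r\in E_{h_i}(P)}\Bigl|1-\frac r{m_P}\Bigr|=O(1)\qquad\text{for all }i\in I.
\end{equation}
\end{prop}

\begin{proof}
Put $\eps_P:=\sum_i\Ex_P(1/r_i-1/r_I)$. Taking $J=\{i\}$ in \eqref{eq:RH} shows that $g_{Y_i}=O(1)$ and $\sum_P\eps_P=O(1/\ell)$. By the triangle inequality, $\Ex_P\abs{1/r_i-1/r_j}\le\eps_P$ for all $i,j$. Since $r_1$ and $r_2$ are independent, some value $m_P$ of $r_2$ satisfies $\Ex_P\abs{1/r_1-1/m_P}\le\eps_P$. Hence, for every $i$,
\[
\sum_{r\in E_{h_i}(P)}\abs{1-r/m_P}=\ell\cdot\Ex_P\abs{1/r_i-1/m_P}\le2\ell\eps_P .
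\]
Thus \eqref{eq:almost} holds for these weights, which are finite and equal $1$ away from the branch points of $h_2$.

The Riemann--Hurwitz formula for $h_1$ can be written as
\begin{equation}\label{eq:GB}
2g_{Y_1}-2=-\ell\chi+\sum_P\sum_{r\in E_P}\Bigl(\frac r{m_P}-1\Bigr),
\end{equation}
so $\ell\chi=O(1)$. If $\chi=0$ we are done. Otherwise (E2) applies, and we change the signature from $(m,m')$ to $(\infty,\infty)$, or from $(2,2,m)$ to $(2,2,\infty)$. This alters the left side of \eqref{eq:almost} by at most $\ell\chi=O(1)$.
\end{proof}

\begin{rem}\label{rem:almost}
If $m\le6$ and $r\ne m$, then $\abs{1-r/m}\ge r/42$. So \eqref{eq:almost} says that the entries $r\ne m_P$ over points of finite weight have total sum $O(1)$, and that there are $O(1)$ entries over the cusps. In particular, for large $\ell$, any one of the partitions $E_{h_i}(P)$ determines $m_P$.
\end{rem}

\begin{defn}
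Given a Euclidean structure on $Y$, the {\it defect} of $h_1$ is
\[
\delta:=\sum_{m_P<\infty}\delta_P,\qquad\text{where}\quad\delta_P:=\sum_{r\in E_P}\frac{r-(r,m_P)}{m_P}.
\]
\end{defn}

\begin{lem}\label{lem:defect}
We have $\delta>0$. If $N$ is the number of points of $Y_1$ over the cusps, then
\begin{equation}\label{eq:defect}
\delta=2g_{Y_1}-2+N+\sum_{m_P<\infty}\ \sum_{r\in E_P}\Bigl(1-\frac{(r,m_P)}{m_P}\Bigr).
\end{equation}
\end{lem}

\begin{proof}
If $\delta=0$, every entry of $E_P$ divides $m_P$ whenever $m_P<\infty$. Then $M$ is a quotient of the orbifold group, which is solvable by (E1). This contradicts $L\le M$. The formula is \eqref{eq:GB} with $\chi=0$.
\end{proof}

\section{Comparing the genera of $X$ and $Z$}\label{sec:genus}

For $p\in X_0$, let $C_p\le G$ be an inertia group over $p$. For a nonempty finite $G$-set $S$, let $\fpr_S(y)$ be the proportion of points of $S$ fixed by $y$, and put
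\[
\kappa(S):=2g_{X_0}-2+\sum_{p\in X_0}\Bigl(1-\frac1{\abs{C_p}}\sum_{y\in C_p}\fpr_S(y)\Bigr).
\]
If $S$ is transitive and $W\to X_0$ is the corresponding covering, then Burnside's lemma and the Riemann--Hurwitz formula show that $\kappa(S)$ equals
\[
\kappa_W:=\frac{2g_W-2}{\deg(W\to X_0)}.
\]
In general, $\kappa(S)$ is a weighted average of the values of $\kappa$ on the orbits. Also $\kappa_Y\le\kappa_{Y_1}\le\kappa_Z$, again by Riemann--Hurwitz.

The fixed point ratio of $y$ on $S\times G/K$ is $\fpr_S(y)$ if $y\in K$, and $0$ otherwise. Hence
\[
D(S):=\sum_{p\in X_0}\frac1{\abs{C_p}}\sum_{y\in C_p\setminus K}\fpr_S(y)=\kappa(S\times G/K)-\kappa(S).
\]
When $S$ is $\Omega$, $\Lambda$ or a point, every orbit on $S\times G/K$ corresponds to $Z$, $Y_1$ or $Y$, respectively. As $\kappa(S)\ge-2/\abs S$ for transitive $S$, we obtain
\begin{equation}\label{eq:D}
D(\Omega)=\kappa_Z-\kappa_X,\qquad D(\Lambda)\le\kappa_Z+\frac2{t\ell},\qquad D(\mathrm{point})\le\kappa_Z+2 .
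\end{equation}

\begin{prop}\label{prop:genus}
Suppose that $g_X\le\ell^{t-1}$. Then $g_Z\le3\cdot t!\,\ell^{t-1}$. If $t\ge3$, then also $g_Z\le t!\,g_X+O(\ell^{t-2})$.
\end{prop}

\begin{proof}
Let $y\in G\setminus K$ have image $\sigma\in S_t$. A fixed point of $y$ on $\Omega$ is determined by one coordinate from each cycle of $\sigma$. So $\fpr_\Omega(y)\le1/\ell$, and \eqref{eq:D} gives $\kappa_Z-\kappa_X\le(\kappa_Z+2)/\ell$. Since $\kappa_X\le2/\ell$, it follows that $\kappa_Z\le4/(\ell-1)\le5/\ell$. This gives the first assertion, as $Z\to X_0$ has degree $[G:K]\,\ell^t$.

Now let $t\ge3$. If $\sigma$ is not a transposition, then $\fpr_\Omega(y)\le1/\ell^2$. If it is a transposition, it fixes some $i\in I$ and has $t-2$ further cycles. The $i$-th coordinate of a fixed point on $\Omega$ is then a fixed point on $\Lambda$. So $y$ has at most $\ell^{t-2}$ times as many fixed points on $\Omega$ as on $\Lambda$. In both cases,
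\[
\fpr_\Omega(y)\le\frac t\ell\fpr_\Lambda(y)+\frac1{\ell^2}.
\]
Summing, and using \eqref{eq:D} together with $\kappa_Z\le5/\ell$, we get
\[
\kappa_Z-\kappa_X\le\frac t\ell\,D(\Lambda)+\frac1{\ell^2}\,D(\mathrm{point})=O(\ell^{-2}).
\]
Multiplying by $[G:K]\,\ell^t$ gives the second assertion.
\end{proof}

\section{Theorem \ref{thm:main}: reduction and the case $t\ge3$}\label{sec:t3}

If $\ell<d/c$, then alternative (1) of the theorem holds trivially. We are free to enlarge $d$, so in proving that (1) or (2) holds we may assume that
\begin{equation}\label{eq:assume}
\ell\text{ is large}\qquad\text{and}\qquad g_X\le\frac{\ell^{t-1}}{20\cdot t!}.
\end{equation}
By Propositions \ref{prop:genus} and \ref{prop:almost}, the curve $Y$ then has a Euclidean structure satisfying \eqref{eq:almost}.

\begin{proof}[Proof of Theorem \ref{thm:main} for $t\ge3$]
By Lemma~\ref{lem:defect}, some point $P$ of finite weight $m$ has $\delta_P>0$. As $m\le6$, we have $\delta_P\ge1/6$. Take $J=\{2,\dots,t\}$. By Remark~\ref{rem:almost}, the event $r_2=\dots=r_t=m$ has probability $1-O(1/\ell)$. It is independent of $r_1$, so
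\[
\Ex_P\Bigl(\frac1{r_J}-\frac1{r_I}\Bigr)\ge\bigl(1-O(1/\ell)\bigr)\,\Ex_P\Bigl(\frac1m-\frac1{\lcm(r_1,m)}\Bigr)=\bigl(1-O(1/\ell)\bigr)\frac{\delta_P}\ell .
\]
Since $g_{Y_J}\ge0$ and $\abs J\ge2$, formula \eqref{eq:RH} gives $g_Z\ge\ell^{t-1}/12-O(\ell^{t-2})$. By Proposition~\ref{prop:genus},
\[
g_X\ge\frac{\ell^{t-1}}{12\cdot t!}-O(\ell^{t-2}),
\]
which contradicts \eqref{eq:assume}.
\end{proof}

\section{Theorem \ref{thm:main}: the case $t=2$}\label{sec:t2}

Let $t=2$ and $\ell\ge9$, and put $g:=g_{Y_1}$. Until Section~\ref{sec:proof}, the curve $Y$ carries an arbitrary Euclidean structure with $m_{\bar P}=m_P$ for all $P$.

\subsection{Relating $g_X$ to the defect}
For partitions $A,B$, let $\odd(A)$ be the number of odd entries of $A$, and let
\[
\ip AB:=\sum_{r\in A}\sum_{q\in B}(r,q).
\]
Thus an element of class $(A,B)$ has $\ip AB$ cycles on $\Omega$. We regard a partition as a formal sum of symbols $[r]$, and extend both notations linearly to rational combinations of these symbols.

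At a point of finite weight $m$ we remove the main term of $E_P$ by setting
\[
E_P':=E_P-\frac\ell m[m]=\sum_{r\in E_P}x_r,\qquad\text{where}\quad x_r:=[r]-\frac rm[m].
\]
At a cusp we set $E_P':=E_P$. Note that $x_m=0$. The numerical values used below all come from
\[
\ip{x_r}{x_q}=(r,q)+\frac{rq-r(q,m)-q(r,m)}m .
\]
Since $\ip{E_P'}{[m]}=-m\delta_P$, points $P,Q$ of the same finite weight $m$ satisfy
\begin{equation}\label{eq:expand}
\ip{E_P}{E_Q}=\ell^2/m-(\delta_P+\delta_Q)\ell+\ip{E_P'}{E_Q'}.
\end{equation}
The next lemma recasts the genus formula of \cite[Lemma 8.1]{NZ1} in terms of the defect.

\begin{lem}\label{lem:formula}
We have
\begin{equation}\label{eq:formula}
4g_X-4=(2\delta-\rho)\ell-\Gamma-\beta,
\end{equation}
where
\[
\rho:=\sum_{\substack{P\in R\\ m_P\text{ finite, odd}}}\frac1{m_P},\qquad
\Gamma:=\sum_{m_P=\infty}\ip{E_P}{E_{\bar P}},\qquad
\beta:=\sum_{m_P<\infty}\ip{E_P'}{E_{\bar P}'}+\sum_{P\in R}\odd(E_P').
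\]
\end{lem}

\begin{proof}
Over the image of $P\in R$, a branch cycle is conjugate to $y=(a_1,1)s$ with $a_1$ of type $E_P$. For odd $j$, the element $y^j$ has as many fixed points on $\Omega$ as $a_1^j$ has on $\Delta$. The mean of this number over odd $j$ is $\odd(E_P)$. So $D(\Omega)=\sum_{P\in R}\odd(E_P)/(2\ell^2)$, and the equality in \eqref{eq:D} becomes
\[
4g_X-4=2g_Z-2-\sum_{P\in R}\odd(E_P)=2g_Z-2-\rho\ell-\sum_{P\in R}\odd(E_P').
\]
As $\chi=0$, the Riemann--Hurwitz formula for $Z\to Y$ reads $2g_Z-2=\sum_P\bigl(\ell^2/m_P-\ip{E_P}{E_{\bar P}}\bigr)$. Now substitute \eqref{eq:expand}.
\end{proof}

\begin{lem}\label{lem:local}
The points of weights $1$ and $2$ contribute to $\beta$ as follows.
\begin{enumerate}
\item[(a)] Suppose $\sum_{m_P=1}\delta_P\le2$. The points of weight $1$ contribute $4$ in total if one of them has $\delta_P=2$ and lies in $R$, or if two of them have $\delta_P=1$ and are exchanged by the involution. Otherwise they contribute $0$.
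\item[(b)] Two exchanged points $P,\bar P$ of weight $2$ with $\delta_{\bar P}=0$ contribute $\odd(E_P)\odd(E_{\bar P})$ in total. A point $P\in R$ of weight $2$ with $E_P=T_j$ contributes $j^2/2+j$.
\end{enumerate}
\end{lem}

\begin{proof}
In (a), a nonzero $E_P'$ is $x_2$, $2x_2$ or $x_3$. Then $\ip{E_P'}{E_P'}$ is $2$, $8$ or $6$, and $\odd(E_P')$ is $-2$, $-4$ or $-2$, respectively. In (b), we have $T_j'=jx_1$ and $2\ip{E_P'}{x_1}=\odd(E_P)=\odd(E_P')$.
\end{proof}

\begin{rem}\label{rem:operations}
An entry $r$ over a point of weight $m$ contributes $w=(r-(r,m))/m$ to $\delta$. If $r>m$, then $w\ge1$, because $(r,m)$ divides $r-m$. So for $m\le4$, the only values with $0<w<1$ are $w=1/3$, for $m=3$ and $r=2$, and $w=1/2$, for $m=4$ and $r=3$.

Suppose now that all finite weights are at most $2$. Then $w$ is an integer, and $w=1$ only for an entry $2$ over weight $1$, or an entry $3$ or $4$ over weight $2$. Define the {\it skeleton of $f$} by \eqref{eq:dictionary}, after replacing $E_P$ by $[1^*]$ if $m_P=1$, and by $T_{\odd(E_P)}$ if $m_P=2$. If $\delta=1$, the type of $f$ arises from its skeleton by (O1). If $\delta=2$, all finite weights are $1$, and the contribution in Lemma~\ref{lem:local}(a) is $0$, then it arises by (O2).
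\end{rem}

The following estimates, adapted from \cite[Lemma 8.3]{NZ1}, control $\Gamma$.

\begin{lem}\label{lem:gcd}
Let $A,B$ be partitions of $\ell>12$ with $u$ and $v$ entries, $u\le v$. Then $\ip AB\le u\ell$. Moreover:
\begin{enumerate}
\item[(a)] If $u\le3$ and $\ip AA>(u-1/8)\ell$, then all entries of $A$ are equal.
\item[(b)] Suppose that no prime divides all entries of $A$ and $B$. If $v=3$, then $\ip AB\le(u-1/8)\ell$. If $u=v=2$ and $A\ne B$, then $\ip AB\le3\ell/4+3$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $u\ell-\ip AB=\sum_{r\in A,\,q\in B}(q-(r,q))\ge0$, and a term is at least $q/2$ unless $q\mid r$. So if $\ip AB>(u-1/8)\ell$, then every entry $q\ge\ell/4$ of $B$ divides all entries of $A$, and hence divides $\ell$. Taking $B=A$ and $q$ maximal proves (a).

If this inequality holds with $v=3$, the largest entry of $B$ is a proper divisor of $\ell$, so the second largest is at least $\ell/4$. Both then lie in $\{\ell/2,\ell/3,\ell/4\}$. Their greatest common divisor is at least $\ell/12>1$ and divides all entries of $A$ and $B$. This proves the first claim of (b).

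For the second, write $A=[r,r']$ and $B=[q,q']$. By symmetry, assume that $q'$ exceeds the other three entries. A common divisor of $r,r',q$ divides $q'$, so $(r,q)$ and $(r',q)$ are coprime divisors of $q$. Their sum is therefore at most $q+1$. Likewise $(r,q')$ and $(r',q')$ are coprime proper divisors of $q'$, so their sum is at most $q'/2+2$. Thus $\ip AB\le\ell-q'/2+3\le3\ell/4+3$.
\end{proof}

\subsection{Non-occurring ramification}
The first lemma is a standard pullback argument; compare \cite[Lemma 9.1]{NZ2} and \cite[Theorem 1.1]{Pak2}.

\begin{lem}\label{lem:pullback}
Suppose $g=0$. Let $P_1,P_2,P_3\in Y$ be distinct, and let $e\ge2$.
\begin{enumerate}
\item[(a)] Some entry of $E_{P_1}$ or $E_{P_2}$ is not divisible by $e$.
\item[(b)] If $\odd(E_{P_1})+\odd(E_{P_2})\le2$, then some entry of $E_{P_3}$ is not divisible by $e$.
\end{enumerate}
\end{lem}

\begin{proof}
For (a), let $W\to Y\cong\mP^1$ be the cyclic covering of degree $e$ branched at $P_1,P_2$. For (b), let it be the Galois covering with dihedral group of order $2e$ and indices $2,2,e$ at $P_1,P_2,P_3$. The monodromy group of the pullback of $h_1$ to $W$ is normal in $M$ with solvable quotient. So it contains $L$ and is transitive. Hence the normalization of $W\times_YY_1$ is a connected Galois covering of $Y_1\cong\mP^1$, with the same group as $W\to Y$. If the assertion fails, then by Abhyankar's lemma this covering is unramified in (a), and has at most two branch points in (b). Its group is then trivial or cyclic, respectively, a contradiction.
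\end{proof}

The next lemma takes the place of the representation theoretic genus inequalities in \cite[Lemma 2.0.12]{GS} and in the proof of \cite[Lemma 8.6]{NZ1}. If $M$ is doubly transitive, let $X'\to Y$ be the covering attached to its action on two-element subsets of $\Delta$.

\begin{lem}\label{lem:abel}
If $X$ or $X'$ has genus $0$, then $g=0$.
\end{lem}

\begin{proof}
The covering $Y_1\to X_0$ corresponds to $\Lambda$, and $\Omega$ is an orbit of two-element subsets of $\Lambda$. So a general point of $X$, like one of $X'$, is an unordered pair $\{Q,Q'\}$ of points of $Y_1$. Sending it to the class of $Q+Q'$ defines a morphism to $\Pic^2(Y_1)$, which is constant if the source is rational. A general $Q\in Y_1$ lies in two different pairs $\{Q,Q'\}$ and $\{Q,Q''\}$. Then the distinct points $Q',Q''$ are linearly equivalent, so $Y_1$ is rational.
\end{proof}

\begin{lem}\label{lem:pairs}
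Suppose that $\delta=1$ and that the signature is $(2,2,2,2)$ or $(2,2,\infty)$. Suppose also that $\odd(E_P)\in\{0,2\}$ whenever $m_P=2$, and that $E_P=[\ell]$ whenever $m_P=\infty$. Then $g=0$.
\end{lem}

\begin{proof}
At the point with $\delta_P=1$, the $m_P$-th power of a branch cycle of $h_1$ is nontrivial and moves at most four points. So $M\supseteq A_\ell$ by Jordan's theorem, and $X'$ is defined. A permutation of type $E$ has $(\ip EE-\odd(E))/2$ cycles on two-element subsets. Hence
\[
4g_{X'}-4=-2\ell(\ell-1)+\sum_P\bigl(\ell^2-\ell-\ip{E_P}{E_P}+\odd(E_P)\bigr).
\]
Put $e_P:=\ip{E_P'}{E_P'}-\odd(E_P')$. By \eqref{eq:expand}, the summand is $2\ell\delta_P-e_P$ for weight $1$, and $\ell^2/2-\ell+2\ell\delta_P-e_P$ for weight $2$. At a cusp it is $\ell^2-2\ell$, since $\ell$ is even. For both signatures this gives $4g_{X'}-4=-\sum_{m_P<\infty}e_P$.

We check that $e_P=4\delta_P$. For weight $1$ this is clear, as $E_P'$ is $0$ or $x_2$. For weight $2$, write $E_P'=jx_1+\eta$, with $j=\odd(E_P)$ and $\eta\in\{0,\ x_3-x_1,\ x_4\}$. Then $\ip\eta{x_1}=0$ and $\ip\eta\eta=4\delta_P$, so $e_P=j^2/2-j+4\delta_P=4\delta_P$. Thus $g_{X'}=0$, and Lemma~\ref{lem:abel} applies.
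\end{proof}

\subsection{Proof of Theorem \ref{thm:main} for $t=2$}\label{sec:proof}
Assume \eqref{eq:assume}, and give $Y$ the structure from Proposition~\ref{prop:almost}. Since $E_{h_2}(P)=E_{\bar P}$, Remark~\ref{rem:almost} shows that $m_{\bar P}=m_P$. It also shows that $\beta=O(1)$. As $0\le4g_X\le\ell/10$, Lemma~\ref{lem:formula} gives
\begin{equation}\label{eq:key}
\bigl|(2\delta-\rho)\ell-\Gamma\bigr|<\ell/8 .
\end{equation}
By (E1), $2\delta-\rho\in\frac16\mathbb Z$. Hence
\begin{equation}\label{eq:compact}
\rho=2\delta>0\qquad\text{if there are no cusps.}
\end{equation}

If $g_Y=1$, then \eqref{eq:compact} shows that $R$ is nonempty, so $\abs R=4$ and $g_{X_0}=0$. If $g_Y=0$, then $\abs R=2$ and again $g_{X_0}=0$. As the involution preserves weights, the signature $(2,3,6)$ is impossible. For the signature $(2,2,2,2)$, the two points of $R$ have the same weight, and this weight is $1$ by \eqref{eq:compact}. The following cases remain, named as in \cite{NZ1}.
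\[
\begin{array}{|l|ccc|cccc|}
\hline
\text{Case}&\text{I1A}&\text{I1B}&\text{I2}&\text{F1A}&\text{F2}&\text{F3}&\text{F4}\\
\hline
\text{Signature}&\infty,\infty&\infty,\infty&2,2,\infty&2,2,2,2&3,3,3&2,4,4&\text{empty}\\
\text{Weights on }R&1,1&\infty,\infty&1,\infty&1,1&1,3&1,2&1,1,1,1\\
\rho&2&0&1&2&4/3&1&4\\
\hline
\end{array}
\]
In each case we find the type of $f$ from \eqref{eq:dictionary} and Remark~\ref{rem:operations}, and we compute $g_X$ from Lemmas \ref{lem:formula} and \ref{lem:local}. The notation $[a,\ell-a]$ includes the condition $(a,\ell)=1$.

\medskip
{\bf Case I1A.}
Let $A,B$ be the partitions over the cusps, with $u\le v$ entries. By \eqref{eq:defect}, $\delta=2g-2+u+v$. Since $\Gamma=2\ip AB$, inequality \eqref{eq:key} gives
\[
(2g-3+u+v-1/16)\,\ell<\ip AB\le u\ell,
\]
so $v\le3-2g$. If $g=1$, then $A=B=[\ell]$. If $g=0$, no prime divides all entries of $A$ and $B$, by Lemma~\ref{lem:pullback}(a). So $v\ne1$. Lemma~\ref{lem:gcd}(b) shows that $v\ne3$, and that $A=B$ if $u=2$. There are thus three possibilities:
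\[
\begin{array}{c|c|c|c|c}
A&B&g&\delta&\ip AB\\
\hline
{[\ell]}&[\ell]&1&2&\ell\\
{[a,\ell-a]}&[a,\ell-a]&0&2&\ell+2\\
{[\ell]}&[a,\ell-a]&0&1&2
\end{array}
\]
In each of them \eqref{eq:formula} reads $g_X=g-\beta/4$, where $\beta\in\{0,4\}$. The value $4$ contradicts Lemma~\ref{lem:abel} if $g=1$, and contradicts $g_X\ge0$ if $g=0$. So $\beta=0$ and $g_X=g$, and $f$ has one of the types I1A.

\medskip
{\bf Case I1B.}
With the same notation, $\delta=2g-2+u+v$ and $\Gamma=\ip AA+\ip BB\le(u+v)\ell$. By \eqref{eq:key}, $4g+u+v\le4$, so $g=0$. If $u+v=4$, then \eqref{eq:key} and Lemma~\ref{lem:gcd}(a) show that all entries of $A$ equal $\ell/u$ and all entries of $B$ equal $\ell/v$. All of them are then divisible by $\ell/v$, contrary to Lemma~\ref{lem:pullback}(a). As $\delta>0$, we get $u+v=3$ and $\delta=1$. Lemma~\ref{lem:pullback}(a) now gives $A=[\ell]$ and $B=[a,\ell-a]$, so $f$ has type I1.1. Here $\Gamma=2\ell+2$ and $\beta=\odd(A)+\odd(B)=2$, so $g_X=0$.

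\medskip
{\bf Case I2.}
Let $A$ be the partition over the cusp, with $u$ entries. Let $j\ge k$ be the numbers of odd entries over the two points of weight $2$, so $j\equiv k\equiv\ell\pmod2$. By \eqref{eq:defect}, $2\delta=4g-4+2u+j+k$, and \eqref{eq:key} gives
\[
(4g-5+2u+j+k-1/8)\,\ell<\ip AA\le u\ell .
\]
Hence $4g+u+j+k\le5$. If $g=1$, then $A=[\ell]$, $j=k=0$ and $\delta=1$, contrary to Lemma~\ref{lem:pairs}. So $g=0$, and $j+k\in\{2,4\}$ by Lemma~\ref{lem:pullback}(a).

If $j+k=4$, then $A=[\ell]$. Moreover $k\ne0$, since otherwise $\ell$ is even and Lemma~\ref{lem:pullback}(a) fails for $e=2$. If $j+k=2$, the entries of $A$ have no common factor, by Lemma~\ref{lem:pullback}(b). Then $u\ne1$, and $u\ne3$ by Lemma~\ref{lem:gcd}(a), so $A=[a,\ell-a]$. In both cases $\delta=1$, and $f$ has one of the types I2. Formula \eqref{eq:formula} reads
\[
4-4g_X=(\ip AA-\ell)+\odd(A)+jk .
\]
For the pairs $j,k$ equal to $3,1$; $2,2$; $2,0$; and $1,1$, the right side is $0+1+3$, $0+0+4$, $2+2+0$ and $2+1+1$, respectively. So $g_X=0$.

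\medskip
{\bf Case F1A.}
By \eqref{eq:compact}, $\delta=1$. Let $j_1,j_2$ and $j_3,j_4$ be the numbers of odd entries over the two exchanged pairs of points of weight $2$. They all have the parity of $\ell$, and their sum is $6-4g$ by \eqref{eq:defect}. If $g=1$, they lie in $\{0,2\}$, contrary to Lemma~\ref{lem:pairs}. So $g=0$, and at most one $j_i$ vanishes, by Lemma~\ref{lem:pullback}(a). Up to order they are $3,1,1,1$ or $2,2,2,0$, so $f$ has one of the types F1A. Here $\beta=j_1j_2+j_3j_4=4$, so $g_X=0$.

\medskip
{\bf Case F2.}
Here $\delta=2/3$. By Remark~\ref{rem:operations}, the entries which do not divide their weight are exactly two entries $2$ over points of weight $3$. By \eqref{eq:defect}, there are $4-3g$ entries prime to $3$ over these three points. So $g=0$, and these entries are $1,1,2,2$. They do not all lie over one point, by Lemma~\ref{lem:pullback}(a). Their sum over each of the three points is congruent to $\ell$ modulo $3$. Hence the three partitions are $A,A,B$, where the pair $A,B$ is one of
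\[
[1,2,3^*],\,[3^*];\qquad[2,3^*],\,[1^2,3^*];\qquad[1,3^*],\,[2^2,3^*].
\]
Accordingly, $A',B'$ are $x_1+x_2,\,0$; or $x_2,\,2x_1$; or $x_1,\,2x_2$. For weight $3$,
\[
\ip{x_1}{x_1}=\ip{x_1}{x_2}=\odd(x_1)=\tfrac23,\qquad\ip{x_2}{x_2}=2,\qquad\odd(x_2)=-\tfrac23 .
\]
If $B$ lies over a point of $R$, then in all three cases $\beta=2\ip{A'}{A'}+\ip{B'}{B'}+\odd(B')=8$. This gives $g_X=-1$, which is absurd. So $A$ lies over a point of $R$, and $f$ has one of the types F2. Then $\beta=2\ip{A'}{B'}+\ip{A'}{A'}+\odd(A')=4$, so $g_X=0$.

\medskip
{\bf Case F3.}
Here $\delta=1/2$, so the only entry which does not divide its weight is a $3$ over a point of weight $4$. Let $n_1\ge1$ count the odd entries over weight $4$. Let $n_2$ count the entries $2$ over weight $4$ together with the entries $1$ over weight $2$. By \eqref{eq:defect}, $3n_1+2n_2=10-8g$. Thus $g=0$ and $n_1=n_2=2$, and the odd entries over weight $4$ are $1$ and $3$.

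If $\ell$ is even, these lie over the same point, and the other point of weight $4$ has only even entries. By Lemma~\ref{lem:pullback}(a), the point of weight $2$ has an odd entry, so its partition is $T_2$. This is type F3.1, with $\beta=0+4$.

If $\ell$ is odd, the entries $1$ and $3$ lie over different points, and the point of weight $2$ has partition $T_1$. There remains one entry $2$ over a point of weight $4$, which gives type F3.2 or F3.3. For weight $4$ we have $\ip{x_2+x_3}{x_1}=\ip{x_3}{x_1+x_2}=5/4$, so $\beta=5/2+3/2$. In all three types $g_X=0$.

\medskip
{\bf Case F4.}
Here $\delta=2$, so $g=2$ by \eqref{eq:defect}. We have $g_X=1-\beta/4$ with $\beta\in\{0,4\}$, and $g_X\ne0$ by Lemma~\ref{lem:abel}. So $\beta=0$ and $g_X=1$, and $f$ has one of the types F4.

\medskip
This proves that (1) or (2) holds. For the last assertion of the theorem, drop \eqref{eq:assume} and assume only (2). The partitions $E_P$ are read from Table~\ref{table:types} by \eqref{eq:dictionary}. Give $P$ infinite weight if $E_P$ is listed as $[\ell]$ or $[a,\ell-a]$, and otherwise let $m_P$ be the starred entry. This is a Euclidean structure with $m_{\bar P}=m_P$. The values of $\delta,\rho,\Gamma,\beta$ found above depend only on the type, and \eqref{eq:formula} is exact. So $g_X$ has the value shown in the table, which is at most $1$.

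Finally, choose $P$ with $\delta_P>0$. In every type, the entries of $E_P$ which do not divide $m_P$ have sum at most $4$. So the $m_P$-th power of a branch cycle of $h_1$ over $P$ is nontrivial and moves at most four points. By Jordan's theorem, $M\supseteq A_\ell$. Since $L$ is a simple normal subgroup of $M$, it equals $A_\ell$. Therefore $A_\ell^2\le K\lneq G\le S_\ell\wr S_2$. \qed

\begin{thebibliography}{99}

\bibitem{DM} J.~D. Dixon and B.~Mortimer, \emph{Permutation groups}, Graduate Texts in Mathematics 163, Springer, 1996.

\bibitem{GN} R.~M. Guralnick and M.~G. Neubauer, \emph{Monodromy groups of branched coverings: the generic case}, in: Recent developments in the inverse Galois problem, Contemp. Math. 186, Amer. Math. Soc., 1995, 325--352.

\bibitem{GS} R.~M. Guralnick and J.~Shareshian, \emph{Symmetric and alternating groups as monodromy groups of Riemann surfaces I}, Mem. Amer. Math. Soc. 189 (2007), no.~886.

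\bibitem{GT} R.~M. Guralnick and J.~G. Thompson, \emph{Finite groups of genus zero}, J. Algebra 131 (1990), 303--341.

\bibitem{Mil} J.~Milnor, \emph{Dynamics in one complex variable}, 3rd ed., Annals of Mathematics Studies 160, Princeton Univ. Press, 2006.

\bibitem{NZ1} D.~Neftin and M.~E. Zieve, \emph{Monodromy groups of product type}, arXiv:2403.17168.

\bibitem{NZ2} D.~Neftin and M.~E. Zieve, \emph{Monodromy groups of indecomposable coverings of bounded genus}, arXiv:2403.17167.

\bibitem{Pak1} F.~Pakovich, \emph{On algebraic curves $A(x)-B(y)=0$ of genus zero}, Math. Z. 288 (2018), 299--310.

\bibitem{Pak2} F.~Pakovich, \emph{Hurwitz existence problem and fiber products}, arXiv:2408.10874.

\bibitem{Thu} W.~P. Thurston, \emph{The geometry and topology of three-manifolds}, Princeton lecture notes, 1980; reprinted in Collected Works, vol.~IV, Amer. Math. Soc., 2022.

\end{thebibliography}

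\end{document}
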